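\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Shuf}{\mathrm{Shuf}}
\newcommand{\FSym}{\mathrm{FSym}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\C}{\mathcal C}
\newcommand{\B}{\mathcal B}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Problem}[Theorem]{Problem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{On Membership Problems in Lampshuffler Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The lampshuffler of $\Z^d$ is the group of permutations of $\Z^d$ which agree with a translation outside a finite set. Bodart and Dong solved its subgroup and submonoid membership problems for $d=1$. We settle both problems in all higher dimensions. We prove that the subgroup membership problem is decidable for every $d$. We also prove that for every $d\geq 2$ the lampshuffler of $\Z^d$ has a finitely generated submonoid with undecidable membership problem.
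\end{abstract}

\section{Introduction}

Let $G$ be a finitely generated group. The \emph{lampshuffler} of $G$ is the group $\Shuf(G)=\FSym(G)\rtimes G$ generated by the finitely supported permutations of the set $G$ and the translations of $G$ (see \cite{GT}). It is finitely generated. The group $\Shuf(\Z)$ is the second Houghton group, and for $d\geq1$ the group $\Shuf(\Z^d)$ contains the wreath product $\Gamma\wr\Z^d$ for every finite group $\Gamma$.

The \emph{subgroup membership problem} in a group asks, given a finite subset $S$ and an element $g$, whether $g$ lies in the subgroup generated by $S$. The \emph{submonoid membership problem} is defined in the same way. For wreath products these problems have been studied in detail. Lohrey, Steinberg and Zetzsche \cite{LSZ} proved that if $\Gamma$ is finite, then even membership in rational subsets of $\Gamma\wr\Z$ is decidable. This fails for $(\Z/2\Z)\wr\Z^2$, by a result of Lohrey and Steinberg \cite{LS}. Nevertheless, Dong proved that submonoid membership is decidable in $(\Z/p\Z)\wr\Z^d$ for every prime $p$ \cite{D1}, and that subgroup membership is decidable in $\Gamma\wr\Z^d$ for every finite group $\Gamma$ \cite{D2}.

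For lampshufflers, Bodart and Dong \cite{BD} recently proved that both problems are decidable in $\Shuf(\Z)$. In this paper we determine what happens in the remaining dimensions. Our first result is the following.

\begin{Theorem}\label{thm:1}
For every $d\geq 1$, the subgroup membership problem in $\Shuf(\Z^d)$ is decidable. More generally, it is decidable in $\Shuf(G)$ for every finitely generated virtually abelian group $G$.
\end{Theorem}

In particular, one can decide whether a finite subset generates $\Shuf(\Z^d)$, and every finitely generated subgroup of $\Shuf(\Z^d)$ has recursively bounded distortion.

To prove Theorem \ref{thm:1} one has to understand, for a finitely generated subgroup $H$, the group $N$ of finitely supported elements of $H$. In higher dimensions $N$ may have infinitely many infinite orbits, which follow sublattices of different ranks and directions. The actions of $N$ on these orbits need not be independent of each other, nor of the action on the finite orbits. We show that the union of the infinite orbits has a canonical partition into finite cells, which is periodic outside a finite set. Among the finitely supported permutations which agree on every cell with some element of $N$, the elements of $N$ are singled out by their action on the finite orbits together with a family of abelian invariants (Theorem \ref{thm:structure}). These data can be encoded in a wreath product, where the algorithm of \cite{D2} applies. A criterion of a similar form, in terms of a piecewise closure and an abelian quotient, was given by Golan Polak \cite{G} for generating sets of Thompson's group $F$.

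For submonoids, the theorem of Bodart and Dong does not extend to any higher dimension.

\begin{Theorem}\label{thm:2}
The group $\Shuf(\Z^2)$ has a finitely generated submonoid whose membership problem is undecidable. Hence the same is true of $\Shuf(G)$ for every finitely generated group $G$ which contains $\Z^2$.
\end{Theorem}

Together with \cite{BD}, this shows that submonoid membership in $\Shuf(\Z^d)$, $d\geq 1$, is decidable if and only if $d=1$. In view of \cite{D1}, lampshufflers and lamplighters behave differently in this respect.

\vskip.2cm
\noindent\textbf{Organization:} Section \ref{sec:pre} contains notation and the results we use from the literature. In Section \ref{sec:orbits} we compute the orbits of $N$. In Section \ref{sec:cells} we construct the cells, and in Section \ref{sec:closure} we use them to characterize the elements of $N$. Theorem \ref{thm:1} is proved in Section \ref{sec:alg}. Section \ref{sec:monoid}, which is independent of Sections \ref{sec:orbits}--\ref{sec:alg}, contains the proof of Theorem \ref{thm:2}. Some open problems appear in Section \ref{sec:open}.

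\section{Preliminaries}\label{sec:pre}

\subsection{Finitary permutation groups}

Permutations act on the right and $f^h=h^{-1}fh$. The \emph{support} $\supp(f)$ is the set of points moved by $f$, and $f$ is \emph{finitary} if its support is finite. The finitary permutations of a set $\Omega$ form the group $\FSym(\Omega)$, and the even ones form its derived subgroup $\Alt(\Omega)$. If $\Omega$ is infinite, then $\Alt(\Omega)$ is simple and its centralizer in $\Sym(\Omega)$ is trivial. We need two classical theorems (see \cite[Sections 3.3 and 8.2]{DM}).

\begin{Theorem}[Jordan, Wielandt]\label{thm:JW}
A primitive group of finitary permutations of an infinite set $\Omega$ contains $\Alt(\Omega)$.
\end{Theorem}

\begin{Theorem}[Schreier--Ulam, Baer]\label{thm:SU}
If $\Omega$ and $\Omega'$ are countably infinite, then every isomorphism $\Alt(\Omega)\to\Alt(\Omega')$ is induced by a bijection $\Omega\to\Omega'$.
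\end{Theorem}

\subsection{The groups $J_{k,m}$}

Let $[m]=\{1,\dots,m\}$. The group $\Z^k$ acts on $\Z^k\times[m]$ by translating the first coordinate, and we write this action additively. The sets $\Z^k\times\{j\}$ are called \emph{layers}. Let $J_{k,m}$ be the group of all permutations $g$ of $\Z^k\times[m]$ for which there is a vector $\pi(g)\in\Z^k$ such that
\[xg=x+\pi(g)\quad\text{for all but finitely many } x.\]
(These are the lampjugglers of \cite{GT}.) The map $\pi$ is a homomorphism whose kernel is $\FSym(\Z^k\times[m])$, and $J_{d,1}=\Shuf(\Z^d)$. An element $g$ is given by $\pi(g)$ and the finite list of its exceptional values. One can pass effectively between this description and words in a finite generating set.

For $k\geq1$, the bijection $(v_1,\dots,v_k,j)\mapsto(mv_1+j,v_2,\dots,v_k)$ embeds $J_{k,m}$ in $\Shuf(\Z^k)$. The elements $g\in J_{k,m}$ which map $\{v\}\times[m]$ onto $\{v+\pi(g)\}\times[m]$ for every $v$ form the restricted wreath product $\Sym([m])\wr\Z^k$. We denote the base group of $\Gamma\wr\Z^k$ by $\Gamma^{(\Z^k)}$.

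\subsection{Known algorithms}

\begin{Theorem}[Bodart--Dong \cite{BD}]\label{thm:BD}
The subgroup membership problem in $\Shuf(\Z)$ is decidable.
\end{Theorem}

\begin{Theorem}[Dong \cite{D2}]\label{thm:Dong}
There is an algorithm which, given a finite group $\Gamma$, an integer $k\geq 1$, a finite subset $S$ of $\Gamma\wr\Z^k$ and an element $g\in\Gamma\wr\Z^k$, decides whether $g\in\la S\ra$.
\end{Theorem}

\section{Orbits of the finitary subgroup}\label{sec:orbits}

In Sections \ref{sec:orbits}--\ref{sec:closure} we fix $k\geq2$, the set $Y=\Z^k\times[m]$, and a subgroup $H\leq J_{k,m}$ generated by a finite set $S$, such that $\pi(H)=\Z^k$. We may assume that $S=S^{-1}$ and that $S$ contains elements $t_1,\dots,t_k$ which $\pi$ maps to the standard basis $e_1,\dots,e_k$. We let
\[N=H\cap\FSym(Y).\]

\begin{Remark}\label{rem:R}
Let $R$ be the finite set consisting of the commutators $[t_i,t_j]$ and the elements $s^{-1}t_1^{a_1}\cdots t_k^{a_k}$, where $s\in S$ and $\pi(s)=(a_1,\dots,a_k)$. The quotient of $H$ by the normal closure of $R$ is generated by $k$ commuting elements and maps onto $\Z^k$. Hence $N$ is generated by the $H$-conjugates of the elements of $R$. In particular, there is an integer $b\geq1$ such that $N$ is generated by permutations which move at most $b$ points each.
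\end{Remark}

We view $\Z^k$ as the usual grid graph, and measure distances in the maximum norm. For $r\geq0$ let $C_r=\Z^k\setminus[-r,r]^k$. Since $k\geq2$, the set $C_r$ is connected.

We will need the orbits of $N$ on certain sets of tuples as well as on $Y$, so we make the following definition.

\begin{Definition}\label{def:periodic set}
A \emph{periodic $H$-set} is an $H$-set of the form $\Omega=\Omega_0\sqcup(C_r\times E)$, where $\Omega_0$ and $E$ are finite, such that for all $s\in S$ and $j\in E$,
\[(v,j)s=(v+\pi(s),j)\quad\text{for all but finitely many } v\in C_r.\]
It is given by $r,\Omega_0,E$ and the finite list of the remaining values of the generators.
\end{Definition}

Note that $Y$ is a periodic $H$-set with $E=[m]$.

\begin{Lemma}\label{lem:orbits}
Given a periodic $H$-set $\Omega$, one can compute finitely many subgroups $\Lambda_i\leq\Z^k$, $i\in I$, and a surjective map $q\colon\Omega\to\bigsqcup_{i\in I}\Z^k/\Lambda_i$ such that the following assertions hold.
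\begin{enumerate}
\item[$(1)$] $q(\omega h)=q(\omega)+\pi(h)$ for all $\omega\in\Omega$ and $h\in H$.
\item[$(2)$] The fibers of $q$ are the $N$-orbits, and the sets $\Omega^i=q^{-1}(\Z^k/\Lambda_i)$ are the $H$-orbits.
\item[$(3)$] For each $j\in E$ there are $i\in I$ and $z_j\in\Z^k$, which can be computed, such that $q(v,j)=v+z_j+\Lambda_i$ for all $v\in C_r$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Enlarging $r$ and $\Omega_0$, we may assume that $(v,j)s=(v+\pi(s),j)$ whenever $v$ and $v+\pi(s)$ lie in $C_r$; assertion (3) refers to this value of $r$. For $\omega\in\Omega_0$ put $p(\omega)=\omega$ and $a(\omega)=0$. For $\omega=(v,j)$ put $p(\omega)=j$ and $a(\omega)=v$.

Form a graph with vertex set $\Omega_0\sqcup E$ which has, for all $\omega\in\Omega$ and $s\in S$, an edge from $p(\omega)$ to $p(\omega s)$ labeled by
\[a(\omega)+\pi(s)-a(\omega s)\in\Z^k.\]
All but finitely many pairs $(\omega,s)$ give loops labeled $0$, so after deleting repeated edges we obtain a finite graph which can be computed. Every edge has a reverse edge with the opposite label. The label of a path is the sum of the labels of its edges.

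A word in $S$ which represents $h$ gives a path from $p(\omega)$ to $p(\omega h)$ labeled $a(\omega)+\pi(h)-a(\omega h)$. Conversely, the label of every path from $p(\omega)$ to $p(\omega')$ is of this form for some $h\in H$ with $\omega h=\omega'$. Indeed, lift each edge of the path to $\Omega$ separately. Since $C_r$ is connected, any two points with the same image under $p$ are joined by a word in the $t_i^{\pm1}$ which only uses loops labeled $0$. So the lifted edges can be joined to each other and to $\omega$ and $\omega'$ without changing the label. It follows that $\omega'\in\omega H$ if and only if there is a path from $p(\omega)$ to $p(\omega')$, and that $\omega'\in\omega N$ if and only if there is such a path labeled $a(\omega)-a(\omega')$.

Let $I$ be the set of components of the graph. Choose a base vertex in each component $i$ and let $\Lambda_i$ be the group of labels of closed paths at this vertex; generators of $\Lambda_i$ are found from a spanning tree. For a vertex $u$ of the component, let $z_u$ be the label of some path from the base vertex to $u$. The map
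\[q(\omega)=a(\omega)+z_{p(\omega)}+\Lambda_i,\]
where $i$ is the component of $p(\omega)$, has the required properties.
\end{proof}

\begin{Remark}\label{rem:finite}
By (3), the orbit $\Omega^i$ is infinite if and only if it contains one of the sets $C_r\times\{j\}$. In that case, the $N$-orbits in $\Omega^i$ are all finite if $\Lambda_i=0$ and are all infinite if $\Lambda_i\neq0$.
\end{Remark}

Applying Lemma \ref{lem:orbits} to $Y$, we get a computable decomposition into $H$-invariant sets
\[Y=Y_0\sqcup Y_1\sqcup Y_\infty.\]
Here $Y_0$ is the union of the finite $H$-orbits, $Y_1$ is the union of the finite $N$-orbits outside $Y_0$, and $Y_\infty$ is the union of the infinite $N$-orbits. The set $Y_0$ is finite, and each of $Y_1$ and $Y_\infty$ differs from a union of layers by a finite set. On $Y_1$, the group $H$ acts as a subgroup of a wreath product.

\begin{Lemma}\label{lem:wreath}
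One can compute a finite set $E_1$ and a bijection between $Y_1$ and $\Z^k\times E_1$ under which every $h\in H$ acts as an element of $\Sym(E_1)\wr\Z^k$ with translation part $\pi(h)$.
\end{Lemma}

\begin{proof}
The map $q$ sends $Y_1$ onto a disjoint union of copies of $\Z^k$. For $v\in\Z^k$, let $B_v$ be the set of points of $Y_1$ which are sent to $v$ in one of these copies. Then $B_vh=B_{v+\pi(h)}$, so all the sets $B_v$ have the same size. Let $E_1$ be the set of those $j$ for which $C_r\times\{j\}\subseteq Y_1$. By Lemma \ref{lem:orbits}(3), for $v$ outside a computable finite set,
\[B_v=\{(v-z_j,j): j\in E_1\}.\]
For such $v$, send $(v-z_j,j)$ to $(v,j)$. For each of the remaining $v$, choose any bijection from $B_v$ to $\{v\}\times E_1$. In the new coordinates, $h$ maps $\{v\}\times E_1$ onto $\{v+\pi(h)\}\times E_1$ for every $v$, and changes the second coordinate of only finitely many points.
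\end{proof}

We keep the notation $B_v$ below.

\section{Cells}\label{sec:cells}

\subsection{The canonical partition of $Y_\infty$}

\begin{Lemma}\label{lem:blocks}
Let $O$ be an infinite $N$-orbit. There is a unique $N$-invariant partition $\B_O$ of $O$ into finite sets such that the group induced by $N$ on $\B_O$ contains $\Alt(\B_O)$.
\end{Lemma}

\begin{proof}
Let $B\neq O$ be a non-empty block of imprimitivity of $N$ in $O$. One of the generators from Remark \ref{rem:R} does not preserve $B$. It maps $B$ to a set disjoint from $B$, so $|B|\leq b$. Take such a block of maximal size and let $\B_O$ be the set of its images. Then $\B_O$ is infinite, and $N$ acts on it primitively by finitary permutations. By Theorem \ref{thm:JW}, the induced group contains $\Alt(\B_O)$.

For uniqueness, consider any partition as in the statement and let $B$ be the block containing a point $x$. The stabilizer $N_x$ has finite index in the stabilizer of $B$, and the latter is transitive on the infinitely many other blocks. Hence $B$ is the set of points of $O$ whose $N_x$-orbit is finite.
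\end{proof}

We say that two infinite orbits $O$ and $O'$ are \emph{linked} if there is an $N$-equivariant bijection $\B_O\to\B_{O'}$. Such a bijection is unique, since $\Alt(\B_O)$ has trivial centralizer. Hence these bijections are compatible with each other, and the following definition gives a partition of $Y_\infty$.

\begin{Definition}
For a block $B\in\B_O$, the \emph{cell} of $B$ is the union of the blocks which correspond to $B$ in all the orbits linked to $O$. The partition of $Y_\infty$ into cells is denoted by $\C_H$.
\end{Definition}

An element of $N$ which moves the block $B$ moves every point of its cell. Hence every cell has at most $b$ points. The partition $\C_H$ is determined by the permutation group $N$, and $H$ normalizes $N$. Hence $\C_H$ is $H$-invariant.

The next lemma says that distinct cells can be moved independently.

\begin{Lemma}\label{lem:move}
Let $c\in\C_H$ and let $Z\subseteq Y$ be a finite set disjoint from $c$. Then $c$ has infinitely many images under the pointwise stabilizer of $Z$ in $N$.
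\end{Lemma}

\begin{proof}
Let $N'=[N,N]$. For every infinite orbit $O$, the group $N'$ induces exactly $\Alt(\B_O)$ on $\B_O$. Let $K_O\leq N'$ be the kernel of this action.

Fix an orbit $O$ which meets $c$. We claim that if $O'$ is an infinite orbit not linked to $O$, then $K_{O'}$ induces $\Alt(\B_O)$ on $\B_O$. Otherwise, by simplicity, $K_{O'}\leq K_O$. We get an epimorphism $\Alt(\B_{O'})\to\Alt(\B_O)$, which must be an isomorphism. By Theorem \ref{thm:SU} there is an $N'$-equivariant bijection $\beta\colon\B_{O'}\to\B_O$, and it is the only one. For $n\in N$, the bijection $n^{-1}\beta n$ is also $N'$-equivariant, so it equals $\beta$. Thus $O$ and $O'$ are linked, a contradiction.

Let $O_1,\dots,O_\ell$ be the infinite orbits which meet $Z$ and are not linked to $O$. Let $K=N'\cap K_{O_1}\cap\dots\cap K_{O_\ell}$. This group contains the iterated commutator $[N',K_{O_1},\dots,K_{O_\ell}]$. Since $\Alt(\B_O)$ is perfect, the claim shows that $K$ induces $\Alt(\B_O)$ on $\B_O$. Equivalently, $K$ induces the alternating group on the set of cells $cN$.

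Let $K_1\leq K$ be the subgroup which preserves each cell in $cN$ that meets $Z$. The cell $c$ is not one of these, so it has infinitely many images under $K_1$. Every point of $Z$ has a finite $K_1$-orbit, because it lies in a finite $N$-orbit, or in a block or a cell preserved by $K_1$. Hence the pointwise stabilizer of $Z$ in $K_1$ has finite index in $K_1$, and the lemma follows.
\end{proof}

\subsection{Periodicity}

\begin{Definition}\label{def:periodic partition}
A \emph{periodic partition} is an $H$-invariant partition $\C$ of $Y_\infty$ into finite sets, also called cells, with the following property. There are finite sets $c_1,\dots,c_n\subseteq Y$ and $r\geq0$ such that the sets $c_i+v$, for $1\leq i\leq n$ and $v\in C_r$, are distinct cells of $\C$, and $\C$ has only finitely many other cells.
\end{Definition}

A periodic partition is described by a finite amount of data. To prove that $\C_H$ is periodic we need the fact that a bounded number of bounded obstacles cannot enclose a distant point. A \emph{box} is a product of $k$ finite intervals of $\Z$.

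\begin{Lemma}\label{lem:boxes}
Let $U\subseteq\Z^k$ be a union of at most $b$ boxes of diameter at most $\ell$. If the distance from $0$ to $U$ is greater than $b(\ell+1)$, then the component of $0$ in $\Z^k\setminus U$ contains all but finitely many points of $\Z^k$.
\end{Lemma}

\begin{proof}
As long as two of the boxes are at distance at most $1$, replace them by the smallest box containing both. We end with boxes which cover $U$, each meet $U$, have diameter at most $b(\ell+1)$, and are at distance at least $2$ from each other. None of them contains $0$. The set of points at distance exactly $1$ from one of these boxes is connected, since $k\geq2$, and it avoids all the boxes. Hence a path between two points outside the boxes can be rerouted around each box that it enters. So the complement of the union of the boxes is connected.
\end{proof}

\begin{Proposition}\label{prop:periodic}
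The partition $\C_H$ is periodic.
\end{Proposition}

\begin{proof}
Let $D$ be a box such that $xs=x+\pi(s)$ for all $s\in S$ and all $x\notin D\times[m]$, and let $\ell$ be its diameter. Call a cell \emph{distant} if its projection to $\Z^k$ is at distance greater than $b(\ell+1)$ from $D$. All but finitely many cells are distant.

Let $c$ be a distant cell and let $U$ be the set of vectors $v$ such that $c+v$ meets $D\times[m]$. Then $U$ is a union of at most $b$ translates of $D$. If $c+v$ is a cell and $v\notin U$, then $c+v\pm e_i=(c+v)t_i^{\pm1}$ is a cell as well. By Lemma \ref{lem:boxes}, it follows that $c+v$ is a cell for all but finitely many $v$. These cells cover all but finitely many points of each layer which meets $c$.

Consequently, two distant cells which meet a common layer have a common translate. So the distant cells fall into finitely many classes under translation. Representatives $c_1,\dots,c_n$ of these classes satisfy Definition \ref{def:periodic partition} for every large enough $r$.
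\end{proof}

\section{The closure of the finitary subgroup}\label{sec:closure}

In this section we assume in addition that $H$ fixes $Y_0$ pointwise.

\subsection{Frames and abelian invariants}

Let $\C$ be any periodic partition. A \emph{frame} over a cell $c\in\C$ is a bijection $x\colon[n]\to c$, where $n=|c|$. In other words, it is an ordering of $c$. The group $H$ acts on frames on the right. The group $\Sym([n])$ acts on the frames of size $n$ on the left, by reordering, and the two actions commute. The set of all frames is a periodic $H$-set which can be computed from $\C$; its set $E$ consists of the orderings of the sets $c_1,\dots,c_n$ of Definition \ref{def:periodic partition}.

Let $\rho$ be an $N$-orbit of frames, of size $n$. Let $\C_\rho$ be the set of cells underlying its frames. This is an $N$-orbit of cells, and it is infinite because the $N$-orbits in $Y_\infty$ are infinite. Let
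\[\Gamma_\rho=\{\gamma\in\Sym([n]):\gamma\rho=\rho\}.\]
The frames in $\rho$ over a given cell of $\C_\rho$ form a single free orbit of $\Gamma_\rho$.

Let $W_\rho$ be the group of all finitary permutations which are supported in the union of $\C_\rho$ and map $\rho$ onto itself. Choose a frame $x_c\in\rho$ over each cell $c\in\C_\rho$. For $f\in W_\rho$, define $\gamma_c(f)\in\Gamma_\rho$ by $x_cf=\gamma_c(f)x_{cf}$, and put
\[\chi_\rho(f)=\Big(\sum_{c\in\C_\rho}[\gamma_c(f)],\ \varepsilon(f)\Big)\in A_\rho,\qquad A_\rho=\Gamma_\rho/[\Gamma_\rho,\Gamma_\rho]\times\Z/2\Z.\]
Here $[\gamma]$ is the image of $\gamma$ in the abelianization and $\varepsilon(f)$ is the parity of the permutation induced by $f$ on $\C_\rho$.

The map $\chi_\rho$ is a homomorphism. It does not depend on the choice of frames. Indeed, replacing each $x_c$ by $\delta_cx_c$ replaces $\gamma_c(f)$ by $\delta_c\gamma_c(f)\delta_{cf}^{-1}$, and the sum may be taken over the finite $f$-invariant set of cells which meet $\supp(f)$. It follows that for all $h\in H$,
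\begin{equation}\label{eq:equiv}
A_{\rho h}=A_\rho\qquad\text{and}\qquad\chi_{\rho h}(f^h)=\chi_\rho(f).
\end{equation}

If $x,y,z\in\rho$ lie over distinct cells, we denote by $(x\ y)$ the element of $W_\rho$ which exchanges $x$ and $y$ entry by entry and fixes all other points. The element $(x\ y\ z)$ is defined similarly, and is called a \emph{$3$-cycle of $\rho$}.

\begin{Lemma}\label{lem:kernel}
The kernel of $\chi_\rho$ is generated by the $3$-cycles of $\rho$.
\end{Lemma}

\begin{proof}
Let $T$ be the subgroup generated by the $3$-cycles. Each $3$-cycle lies in the kernel, as we see by including its three frames among the $x_c$.

For distinct cells $c,c'\in\C_\rho$ and $\gamma\in\Gamma_\rho$, let
\[d(\gamma;c,c')=(x_c\ \ x_{c'})(\gamma x_c\ \ x_{c'}).\]
This element maps $x_c$ to $\gamma x_c$, maps $x_{c'}$ to $\gamma^{-1}x_{c'}$, and fixes all other cells pointwise. Let $c''$ be a third cell. Inserting $(x_{c'}\ x_{c''})^2$ between the two factors shows that $d(\gamma;c,c')\in T$. The commutator of $d(\gamma;c,c')$ and $d(\delta;c,c'')$ is supported in $c$. These commutators generate the group of all elements which are supported in $c$ and act there by an element of $[\Gamma_\rho,\Gamma_\rho]$. So this group lies in $T$.

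Now let $f\in\ker\chi_\rho$. Since $\varepsilon(f)=0$, after multiplying $f$ by $3$-cycles we may assume that it preserves every cell. After multiplying by elements $d(\gamma;c,c')$ we may assume that it is supported in a single cell $c$. Then $\gamma_c(f)\in[\Gamma_\rho,\Gamma_\rho]$, so $f\in T$.
\end{proof}

So far $\C$ was arbitrary. The next proposition is where the choice of the canonical partition matters. Its proof begins with Jordan's commutator argument, applied to cells in place of points.

\begin{Proposition}\label{prop:cycles}
Let $\C=\C_H$ and let $\rho$ be an $N$-orbit of frames. Then $N$ contains every $3$-cycle of $\rho$.
\end{Proposition}

\begin{proof}
Call a set of three frames of $\rho$ over distinct cells \emph{good} if the two $3$-cycles on it belong to $N$. Images of good sets under $N$ are good.

\textbf{Step 1:} There is a good set.

Let $x\in\rho$ lie over $c$, and let $f\in N$ be such that $cf\neq c$. By Lemma \ref{lem:move} there is $u\in N$ which fixes $\supp(f)\setminus c$ pointwise, such that $cu$ is disjoint from $\supp(f)$. Let $\tau=(x\ \ xu)$. The permutations $u$ and $\tau$ agree on $\supp(f)$, so $f^u=f^\tau$. Hence $N$ contains
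\[f^{-1}f^u=\tau^f\tau=(xf\ \ xu)(x\ \ xu),\]
and the set $\{x,xf,xu\}$ is good.

\textbf{Step 2:} Let $\{x_1,x_2,x_3\}$ be a good set lying over the cells $c_1,c_2,c_3$, and let $x\in\rho$ lie over a fourth cell $c$. Then $\{x,x_2,x_3\}$ is good.

Choose $f\in N$ with $x_1f=x$, and note that $\supp(f)$ contains $c_1$ and $c$. We apply Lemma \ref{lem:move} twice, first moving $c_2$ while fixing $c_1\cup c_3$, and then moving $c_3$ while fixing $c_1$ and the image of $c_2$. This gives $u\in N$ which fixes $x_1$, such that $c_2u$ and $c_3u$ are disjoint from $\supp(f)\cup c_2\cup c_3$. Put $y_i=x_iu$ for $i=2,3$. Then the sets
\[\{x_1,x_2,x_3\},\qquad\{x_1,y_2,y_3\},\qquad\{x,y_2,y_3\}\]
are good, since the second is the image of the first under $u$ and the third is the image of the second under $f$. The six frames involved lie over distinct cells. So the corresponding $3$-cycles generate the alternating group on these six frames, which contains $(x\ x_2\ x_3)$.

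\textbf{Step 3:} Every set of three frames of $\rho$ over distinct cells is good.

Since $\C_\rho$ is infinite, there is a set of three frames whose cells differ from those of the given set and from those of the set found in Step 1. Using Step 2 to replace one frame at a time, we pass from the set of Step 1 to this auxiliary set, and from there to the given set.
\end{proof}

\subsection{A characterization of the elements of $N$}

\begin{Definition}\label{def:closure}
Let $\C$ be a periodic partition. The \emph{closure of $N$ with respect to $\C$}, denoted $\overline N_\C$, is the set of all $f\in\FSym(Y)$ such that
\begin{enumerate}
\item[(1)] $f$ fixes $Y_0$ pointwise and preserves each of the sets $B_v$;
\item[(2)] on every cell of $\C$, the permutation $f$ agrees with some element of $N$.
\end{enumerate}
\end{Definition}

Condition (2) says that $f$ preserves every $N$-orbit of frames. Hence $\overline N_\C$ is a group which contains $N$ and is normalized by $H$. For $f\in\overline N_\C$, we write $\chi_\rho(f)$ for the value of $\chi_\rho$ on the restriction of $f$ to the union of $\C_\rho$. It is zero for all but finitely many $\rho$. Using Lemma \ref{lem:wreath}, we get a homomorphism
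\[\Psi_\C\colon\overline N_\C\to\Sym(E_1)^{(\Z^k)}\times\bigoplus_\rho A_\rho,\qquad f\mapsto\big(f|_{Y_1},(\chi_\rho(f))_\rho\big).\]

\begin{Theorem}\label{thm:structure}
Let $f\in\FSym(Y)$. The following conditions are equivalent.
\begin{enumerate}
\item[$(1)$] $f\in H$.
\item[$(2)$] For every periodic partition $\C$, we have $f\in\overline N_\C$ and $\Psi_\C(f)\in\Psi_\C(N)$.
\item[$(3)$] For $\C=\C_H$, we have $f\in\overline N_\C$ and $\Psi_\C(f)\in\Psi_\C(N)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Proposition \ref{prop:periodic}. For the remaining implication it suffices to show that $\ker\Psi_\C\leq N$ when $\C=\C_H$. An element of this kernel is supported in $Y_\infty$. It is the product of its restrictions to the unions of finitely many distinct orbits of cells $\C_\rho$, and each restriction lies in the corresponding $\ker\chi_\rho$. By Lemma \ref{lem:kernel} and Proposition \ref{prop:cycles}, each restriction belongs to $N$.
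\end{proof}

\begin{Example}
Let $p=\sum_{j\in P}z^j$ be a non-zero Laurent polynomial over $\Z/2\Z$. Let $H\leq\Shuf(\Z^2)$ be generated by the translations and by the permutation which exchanges $(0,j)$ and $(1,j)$ for every $j\in P$. The orbits of $N$ are the rows $\Z\times\{j\}$, and $N$ induces the whole finitary symmetric group on each row. Being linked is a translation-invariant equivalence relation on the rows with finite classes, so it is trivial and the cells are points. By Theorem \ref{thm:structure}, a finitary permutation belongs to $H$ if and only if it preserves every row and $\sum_j\varepsilon_jz^j$ is divisible by $p$, where $\varepsilon_j$ is its parity on the $j$th row.
\end{Example}

\section{Solution of the subgroup membership problem}\label{sec:alg}

We first show that the condition in Theorem \ref{thm:structure} can be checked for any given partition. The proof ends with Mihailova's fiber product construction \cite{Mi}.

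\begin{Proposition}\label{prop:test}
There is an algorithm which, given $H$ as in Section \ref{sec:closure}, a periodic partition $\C$ and $f\in\FSym(Y)$, decides whether $f\in\overline N_\C$ and $\Psi_\C(f)\in\Psi_\C(N)$.
\end{Proposition}

\begin{proof}
Apply Lemma \ref{lem:orbits} to the set of frames. We obtain subgroups $\Lambda_i$, $i\in I$, and a computable map $q$ which identifies the set of $N$-orbits of frames with $\bigsqcup_i\Z^k/\Lambda_i$.

Condition (1) of Definition \ref{def:closure} is a finite check. For Condition (2), we check that for each of the finitely many frames $x$ whose cell meets $\supp(f)$, the tuple $xf$ is a frame and $q(xf)=q(x)$. So we may assume that $f\in\overline N_\C$. If $x\in\rho$, then $\Gamma_\rho=\{\gamma:q(\gamma x)=q(x)\}$. Hence the groups $A_\rho$ and the map $\Psi_\C$ are computable.

By \eqref{eq:equiv}, the group $A_\rho$ is the same finite group $A_i$ for all $\rho\in\Z^k/\Lambda_i$. Thus
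\[\bigoplus_\rho A_\rho=\bigoplus_{i\in I}A_i^{(\Z^k/\Lambda_i)},\]
and conjugation by $h\in H$ corresponds to translation by $\pi(h)$ on this group. Let $A=\bigoplus_iA_i$ and $\Gamma=\Sym(E_1)\times A$. Summing the $A_i$-coordinates over the cosets of $\Lambda_i$ gives an epimorphism
\[\kappa\colon\Gamma^{(\Z^k)}\to\Sym(E_1)^{(\Z^k)}\times\bigoplus_\rho A_\rho.\]
Its kernel is generated by the translates of a finite set $R_0$. Namely, $R_0$ consists of the functions with value $a$ at $0$, value $-a$ at $\lambda$ and trivial values elsewhere, where $i\in I$, $a\in A_i$, and $\lambda$ belongs to a basis of $\Lambda_i$.

For $h\in H$, let $h^*\in\Sym(E_1)\wr\Z^k\leq\Gamma\wr\Z^k$ be the element given by Lemma \ref{lem:wreath}. (If $E_1$ is empty, then $h^*=\pi(h)$.) If $\kappa(w)=\Psi_\C(n)$ for some $n\in\overline N_\C$, then $\kappa(w^{h^*})=\Psi_\C(n^h)$.

Let $R$ be as in Remark \ref{rem:R}, and let $R_1$ consist of $R_0$ together with one $\kappa$-preimage of each element of $\Psi_\C(R)$. Then the group $Q=\kappa^{-1}(\Psi_\C(N))$ is generated by the conjugates of $R_1$ by the elements $h^*$, $h\in H$. Choose $w$ with $\kappa(w)=\Psi_\C(f)$. We have to decide whether $w\in Q$.

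The pairs of elements of $\Gamma\wr\Z^k$ with equal translation parts form the group $(\Gamma\times\Gamma)\wr\Z^k$. In this group, the finitely many pairs $(s^*,s^*)$ for $s\in S$ and $(r,1)$ for $r\in R_1$ generate the subgroup
\[\{(w'h^*,h^*): w'\in Q,\ h\in H\}.\]
This subgroup contains $(w,1)$ if and only if $w\in Q$. By Theorem \ref{thm:Dong}, we can decide whether it does.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
We solve the problem in all the groups $J_{d,m}$. Let $H=\la S\ra\leq J_{d,m}$ and $g\in J_{d,m}$ be given.

\textbf{Step 1:} Reduction to the setting of Section \ref{sec:orbits}.

Let $L=\pi(H)$ and let $k$ be its rank. If $\pi(g)\notin L$, then $g\notin H$. Otherwise, we multiply $g$ by an element of $H$ so that it becomes finitary. Let $\Phi$ be a non-empty finite set which contains $\supp(g)$ and all points $x$ such that $xs\neq x+\pi(s)$ for some $s\in S$. Let $Y=\Phi+L$. Every element $h$ of $\la H,g\ra$ acts on the complement of $Y$ as the translation by $\pi(h)$. Hence $\la H,g\ra$ preserves $Y$ and acts on it faithfully. The set $Y$ is a union of finitely many free $L$-orbits. Choosing a basis of $L$, we may therefore assume that $H\leq J_{k,m}$ for a new value of $m$, that $\pi(H)=\Z^k$, and that $g$ is finitary.

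If $k=0$, then $J_{k,m}$ is finite. If $k=1$, then $J_{k,m}$ embeds in $\Shuf(\Z)$ and Theorem \ref{thm:BD} applies. So assume that $k\geq2$.

\textbf{Step 2:} Reduction to the setting of Section \ref{sec:closure}.

Compute $Y_0$ and let $H_1$ be its pointwise stabilizer in $H$. Using the action on the finite set $Y_0$, we compute coset representatives and Schreier generators for $H_1$. If no representative agrees with $g$ on $Y_0$, then $g\notin H$. If a representative $h$ does, then $g\in H$ if and only if $gh^{-1}\in H_1$. Since $H_1$ has finite index in $H$, the group $\pi(H_1)$ has rank $k$, and every $H_1$-orbit is either a point or infinite. Applying Step 1 to $H_1$ and $gh^{-1}$, we may assume that $H$ fixes $Y_0$ pointwise.

\textbf{Step 3:} The algorithm.

The periodic partitions can be enumerated. Indeed, a candidate consists of finite sets $c_1,\dots,c_n$, a number $r$, and a finite list of further cells. The set $Y_\infty$ and the permutations in $S$ are definable in Presburger arithmetic. So the assertion that the proposed cells are pairwise disjoint, have union $Y_\infty$, and are permuted by $S$ is a Presburger sentence, and we can decide whether it holds.

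We run two procedures in parallel. The first enumerates the words in $S$ and answers ``yes'' when it finds one equal to $g$. The second enumerates the periodic partitions $\C$, applies Proposition \ref{prop:test} to $\C$ and $g$, and answers ``no'' when the condition fails. By Theorem \ref{thm:structure}, exactly one of the two procedures halts, and its answer is correct.

Finally, let $G$ be a group with a subgroup $\Z^d$ of finite index $m$. Then $\FSym(G)\rtimes\Z^d\cong J_{d,m}$ has finite index in $\Shuf(G)$. Given a finitely generated $H\leq\Shuf(G)$, its action on the finite coset space lets us compute generators and coset representatives for $H\cap J_{d,m}$ in $H$. As in Step 2, this reduces membership in $H$ to membership in $H\cap J_{d,m}$.
\end{proof}

\section{A submonoid with undecidable membership problem}\label{sec:monoid}

The proof of Theorem \ref{thm:2} has three parts. We encode arithmetic by equations whose unknowns are finite sets and finitary permutations. We then turn a system of such equations into a product of subgroups. Finally, we use the second dimension to realize this product inside a submonoid. The connection between submonoids and products of subgroups has been used for other groups in \cite{B,D1}.

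\subsection{Equations in sets and permutations}

Let $\mathcal P$ be the group of finite subsets of $\Z$ under symmetric difference $\triangle$. Let $t$ denote the translation by $1$, on $\Z$ as well as on $\Z\times[m]$. The \emph{shift} is the automorphism $A\mapsto A+1$ of $\mathcal P$, and the automorphism $f\mapsto f^t$ of $\FSym(\Z)$ or $\FSym(\Z\times[m])$. Note that $\mathcal P$ is generated by the shifts of $\{0\}$ and that $\FSym(\Z)$ is generated by the shifts of the transposition $(0\ 1)$. (Shifts in both directions are allowed.)

\begin{Definition}
A \emph{standard map} is a homomorphism from $\mathcal P$ or from $\FSym(\Z)$ to $\FSym(\Z\times[3])$ which commutes with the shift. A \emph{system} has finitely many unknowns, each ranging over $\mathcal P$ or over $\FSym(\Z)$, and finitely many equations of the form
\[\theta_1(X_1)^{\pm1}\cdots\theta_\ell(X_\ell)^{\pm1}=c.\]
Here the $X_i$ are unknowns, not necessarily distinct, the $\theta_i$ are standard maps, and $c\in\FSym(\Z\times[3])$. A relation is \emph{definable} if it is a projection of the solution set of a system.
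\end{Definition}

Definable relations are closed under conjunction and existential quantification.

\begin{Lemma}\label{lem:definable}
The following relations between $A,B,C\in\mathcal P$ and $\sigma\in\FSym(\Z)$ are definable.
\begin{enumerate}
\item[$(1)$] $A=A_0$, for a fixed finite set $A_0$; $\ C=A\triangle B$; $\ B=A+1$.
\item[$(2)$] $A\cap B=\emptyset$; $\ A\subseteq B$.
\item[$(3)$] $B=A\sigma$.
\item[$(4)$] $(x+1)\sigma=x\sigma+1$ for all $x\in A$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\alpha(A)$ be the permutation which exchanges $(x,1)$ and $(x,2)$ for every $x\in A$. Let $\beta(A)$ do the same with $(x,2)$ and $(x,3)$. Let $\mu(\sigma)$ act as $\sigma$ on the first layer and trivially on the others, and let $\nu(\sigma)$ act as $\sigma$ on every layer. These are injective standard maps, and so are their compositions with powers of the shift.

The relations in (1) are expressed by the equations $\alpha(A)=\alpha(A_0)$, $\alpha(A)\alpha(B)\alpha(C)=1$ and $\alpha(A+1)\alpha(B)=1$. For (2), the sets $A$ and $B$ are disjoint if and only if $\alpha(A)$ and $\beta(B)$ commute, and $A\subseteq B$ if and only if $A$ is disjoint from $A\triangle B$. For (3), we have $\alpha(A)^{\nu(\sigma)}=\alpha(A\sigma)$.

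For (4), note that $\alpha(A)^{\mu(u)}$ exchanges $(xu,1)$ and $(x,2)$ for every $x\in A$. Hence $\mu(u)$ commutes with $\alpha(A)$ if and only if $u$ fixes $A$ pointwise. Apply this to $u=(t\sigma t^{-1})\sigma^{-1}$, for which $\mu(u)=\mu(t\sigma t^{-1})\mu(\sigma)^{-1}$.
\end{proof}

We represent an integer $n\geq1$ by the interval $I_n=\{0,\dots,n-1\}$. Note that $I_n\triangle(I_n+1)=\{0,n\}$.

\begin{Lemma}\label{lem:arith}
The set $\{I_n:n\geq1\}$ is definable. So are the relations $n=a+b$ and $n=ab$ between $I_n$, $I_a$ and $I_b$.
\end{Lemma}

\begin{proof}
A finite set $A$ equals some $I_n$ if and only if it contains $0$ and contains the predecessor of each of its other elements. That is, $\{0\}\subseteq A$ and $A\triangle\{0\}\subseteq A+1$.

Two finite sets have the same size if and only if a finitary permutation maps one onto the other. So equality of sizes is definable. We have $n=a+b$ if and only if $I_a\subseteq I_n$ and $|I_n\triangle I_a|=|I_b|$.

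We claim that $n=ab$ if and only if there are $\sigma\in\FSym(\Z)$ and $P\in\mathcal P$ such that
\begin{enumerate}
\item[(i)] $(x+1)\sigma=x\sigma+1$ for all $x\in I_n$, and $\{0\}\triangle\{0\}\sigma=\{0,a\}$;
\item[(ii)] $P\subseteq I_n$ and $P\triangle P\sigma=\{0,n\}$;
\item[(iii)] $|P|=|I_b|$.
\end{enumerate}
These conditions are definable by Lemma \ref{lem:definable}. Condition (i) says that $x\sigma=x+a$ for $0\leq x\leq n$, and a finitary permutation with this property always exists. Given (i), the equation in (ii) becomes $P\triangle(P+a)=\{0,n\}$. Split $P$ into maximal arithmetic progressions of difference $a$. Each progression $\{x,x+a,\dots,y\}$ contributes exactly the two points $x$ and $y+a$ to $P\triangle(P+a)$, and different progressions contribute different points. Hence (ii) holds if and only if $a$ divides $n$ and $P=\{0,a,\dots,n-a\}$. Then (iii) says that $n/a=b$.
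\end{proof}

\begin{Proposition}\label{prop:systems}
There is a computable sequence of systems $\Sigma_n$, $n\geq1$, which differ only in the right-hand side of one equation, such that the set of $n$ for which $\Sigma_n$ has a solution is not recursive.
\end{Proposition}

\begin{proof}
By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Ma}, every recursively enumerable set of positive integers is Diophantine. Take a non-recursive one. After introducing new variables for subterms, we get a finite list of equations in variables $z_0,\dots,z_p$, of the forms $z_i=1$, $z_i=z_j+z_l$ and $z_i=z_jz_l$, such that the set of values of $z_0$ in its positive integer solutions is not recursive. Translate the list into a system by Lemma \ref{lem:arith}. If $Z_0$ is the unknown which represents $z_0$, then $\Sigma_n$ is obtained by adding the equation $\alpha(Z_0)=\alpha(I_n)$.
\end{proof}

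\subsection{Products of subgroups}

\begin{Proposition}\label{prop:product}
There are $m\geq1$ and subgroups $N_1,\dots,N_r$ of $\FSym(\Z\times[m])$, each generated by the shifts of a single element, such that membership in the product $N_1N_2\cdots N_r$ is undecidable.
\end{Proposition}

\begin{proof}
Call a system with unknowns $X_1,\dots,X_r$ \emph{ordered} if no inverses appear in it and, in each equation, the indices of the unknowns strictly increase from left to right.

Every system can be made ordered without affecting its solvability. To do so, go through the factors of the original equations from left to right, and give each new unknown an index larger than all those used before. Let $\iota$ be an injective standard map on the appropriate group ($\alpha$ or $\mu$ from the proof of Lemma \ref{lem:definable}). Replace a factor $\theta(X)^{-1}$ by $\theta(X')$, where $X'$ is new, and add the equation $\iota(X)\iota(X')=1$. Replace a factor $\theta(X)$ by $\theta(X'')$, where $X'$ and $X''$ are new, and add the equations $\iota(X)\iota(X')=1$ and $\iota(X')\iota(X'')=1$. This procedure does not depend on the right-hand sides. So we may assume that the systems $\Sigma_n$ of Proposition \ref{prop:systems} are ordered.

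Let $e$ be the number of equations and let $m=3e$. View $\Z\times[m]$ as a union of $e$ copies of $\Z\times[3]$, one for each equation. For each $j$, define a homomorphism $\Theta_j$ from the range of $X_j$ to $\FSym(\Z\times[m])$ as follows. If the $i$th equation contains a factor $\theta(X_j)$, then $\Theta_j(x)$ acts on the $i$th copy as $\theta(x)$. Otherwise it acts trivially on that copy. The map $\Theta_j$ commutes with the shift, so its image $N_j$ is generated by the shifts of a single element.

Let $c_n$ be the permutation which acts on the $i$th copy as the right-hand side of the $i$th equation of $\Sigma_n$. Since the system is ordered, $(x_1,\dots,x_r)$ is a solution of $\Sigma_n$ if and only if $\Theta_1(x_1)\cdots\Theta_r(x_r)=c_n$. Hence $\Sigma_n$ has a solution if and only if $c_n\in N_1\cdots N_r$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}

Let $N_1,\dots,N_r$ be as in Proposition \ref{prop:product}, and regard $\Z\times[m]$ as a horizontal strip $T_0$ in $\Z^2$. Let $t$ and $y$ be the translations of $\Z^2$ by $(1,0)$ and $(0,m)$. The strips $T_i=T_0y^i$, $i\in\Z$, partition $\Z^2$. Move $N_j$ to the strip $T_{1-j}$, and let
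\[K=N_1\times N_2^{y^{-1}}\times\dots\times N_r^{y^{1-r}}\leq\FSym(\Z^2).\]
The translation $t$ normalizes $K$, and the group $K\la t\ra$ is generated by $r+1$ elements. Let $M$ be the submonoid of $\Shuf(\Z^2)$ generated by these elements, their inverses, and $y^{-1}$. We claim that for every $c\in\FSym(T_0)$,
\[cy^{1-r}\in M\iff c\in N_1N_2\cdots N_r.\]

The element $y^{-1}$ is the only generator of $M$ whose translation part is not horizontal. So a word representing $cy^{1-r}$ must contain it exactly $r-1$ times. Since $t$ normalizes $K$ and commutes with $y$, we can move all powers of $t$ to the right end of the word, and their total exponent must be $0$. Hence $cy^{1-r}\in M$ if and only if
\[cy^{1-r}=f_1y^{-1}f_2y^{-1}\cdots y^{-1}f_r\]
for some $f_1,\dots,f_r\in K$. This equation is equivalent to
\begin{equation}\label{eq:c}
c=f_1\,f_2^{y}\cdots f_r^{y^{r-1}}.
\end{equation}
Every factor in \eqref{eq:c} preserves every strip, and the $j$th factor acts on $T_0$ as an element of $N_j$. Restricting \eqref{eq:c} to $T_0$, we get $c\in N_1\cdots N_r$. Conversely, if $c=n_1\cdots n_r$ with $n_j\in N_j$, then \eqref{eq:c} holds for $f_j=n_j^{y^{1-j}}\in K$. This proves the claim.

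By Proposition \ref{prop:product}, the membership problem for $M$ is undecidable. If $G$ contains $\Z^2$, then $\Shuf(G)$ contains $\FSym(\Z^2)\rtimes\Z^2$, and the second assertion of the theorem follows. \qed

\section{Final Remarks and Open Problems}\label{sec:open}

\begin{Remark}
In Proposition \ref{prop:product}, the groups $H_j=N_j\la t\ra$ are $2$-generated subgroups of $J_{1,m}\leq\Shuf(\Z)$, and $H_1\cdots H_r=N_1\cdots N_r\la t\ra$. Hence already $\Shuf(\Z)$ contains a product of finitely many finitely generated subgroups with undecidable membership problem. In particular, the theorem of Bodart and Dong does not extend from submonoids to rational subsets.
\end{Remark}

The algorithm in Section \ref{sec:alg} searches through all periodic partitions, and the proof gives no explicit bound on its running time.

\begin{Problem}
What is the complexity of the subgroup membership problem in $\Shuf(\Z^d)$ for a fixed $d\geq2$?
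\end{Problem}

The construction of the cells and Proposition \ref{prop:cycles} only use the fact that $N$ is generated by permutations with supports of bounded size. So they apply to finitely generated subgroups of $\Shuf(G)$ whenever every finitely generated subgroup of $G$ is finitely presented. On the other hand, our proof that the cells have a finite description relies on $\Z^k$ having one end for $k\geq2$.

\begin{Problem}
Is the subgroup membership problem decidable in the lampshuffler of a non-abelian free group? Is it decidable in the lampshuffler of every polycyclic group?
\end{Problem}

\end{document}
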